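\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\setlist{topsep=4pt,itemsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{\preceq_{\mathrm{st}}}
\newcommand{\argmax}{\operatorname*{arg\,max}}
\newcommand{\PP}{\mathcal P_{\mathrm{inc}}^b}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\,d}
\newcommand{\step}[1]{\par\medskip\noindent Step #1.}

\title{Extremal Perfect Monotone Equilibria in \\ Bayesian Games: A Short Proof}
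\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a monotone supermodular Bayesian game, consider all limits of equilibria of perturbed games whose trembles have full support and rise stochastically with type. \citet{hsx} show that this set has a largest and a smallest element, and that both are pure and monotone. We give a short proof of their theorem in its full generality. For each $n$, we choose one equilibrium that cannot be raised by more than $2^{-n}$ while tremble probabilities stay at most $1/n$. These equilibria converge almost everywhere, and their limit is the largest perfect equilibrium. The argument needs no essential suprema, no utility representation of the order, and no measurable selection theorem. It quotes nothing beyond elementary measure theory.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:introduction}

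When actions are strategic complements, all equilibria of a game lie between two extremal ones; see \citet{topkis1979}, \citet{vives1990}, and \citet{milgromRoberts1990}. If higher private types favor higher actions and hold higher beliefs, these two equilibria are monotone in type; see \citet{vzv}. They may, however, rest on indifferences that the slightest chance of a mistake would break. One would therefore like to have similar bounds for the equilibria that survive trembles.

\citet[Theorem~1]{hsx} provide such bounds. They allow any full-support trembles under which higher types make stochastically higher mistakes, and they collect all limits of equilibria as the probability of a mistake vanishes. This set has a largest and a smallest element, and both are pure and monotone. Actions may lie in any compact metric lattice, types may lie in any partially ordered measurable space, and beliefs need not come from a common prior. Our purpose is to give a short and self-contained proof of this theorem under the same hypotheses.

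The difficulty lies in passing to the limit. The distribution of mistakes may change along the sequence, and on a general type space a sequence of monotone strategies need not have a convergent subsequence. The original proof handles this in layers. For each $n$, it forms the essential supremum of the largest equilibria of all games with tremble probabilities below $1/n$. These suprema come from the lattice completeness criterion of \citet{nendel2020}, applied to a functional built from the utility theorem of \citet{levin}. The proof then takes their decreasing limit, approximates each supremum by an equilibrium, and extracts a convergent subsequence. A theorem on weak limits of stochastically ordered measures yields the final comparison.

We never construct the suprema. For each $n$, we pick one equilibrium $\alpha^n$ that cannot be raised by more than $2^{-n}$ among games with tremble probabilities at most $1/n$. Such an equilibrium exists because increasing sequences of strategies converge, so they cannot keep taking steps of a fixed size. This choice does both remaining jobs. First, $\alpha^n$ is close to the join of all its successors. Those joins decrease with $n$, so the whole sequence $(\alpha^n)$ converges. Second, any competing sequence of equilibria can be placed under equilibria that lie above the $\alpha^n$. These are again close to the $\alpha^n$, so they have the same limit, which therefore bounds the competitor's limit.

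This argument asks less of the individual perturbed games. We do not compare the largest equilibria of different games, and we do not even need to know that they exist. It is enough that any two equilibria lie below a third that is pure and monotone. We obtain this from one best response iteration, driven by one payoff inequality. In total, two short lemmas and two propositions replace the development in Lemmas~1 to~9 and Appendix~A.2.2 of \citet{hsx}, as far as their Theorem~1 is concerned.

\medskip

\textbf{Literature review.}
The theorem and the refinement are due to \citet{hsx}, and theirs is the only earlier proof that we know of. We retain one of its ideas. To dominate two given perturbations, one lets a trembling player take the join of two independent mistakes. This is their Proposition~1, which we reprove in Step~1 of the proof of our Proposition~\ref{prop:bound}. Iterating largest best responses from the top goes back to \citet{topkis1979} and \citet{vives1990}. Its Bayesian form, including the measurability of the largest best response, is due to \citet{vzv} and \citet{vanZandt2010}. The lattice inequality behind it is that of \citet{topkis1978}.

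The device of choosing a point that cannot be raised much is also classical. It is the usual way to pass from increasing sequences to increasing nets, as in the proof of \citet[Theorem~2.1]{gluck2024}, and it is in the spirit of the ordering principle of \citet{brezisBrowder1976}. Our contribution is to observe that this device, combined with joins over tails, produces the extremal perfect equilibrium directly.

Perfection originates with \citet{selten}, and \citet{simonStinchcombe1995} treat infinite action spaces. \citet{hsxMonotone} prove that perfect monotone equilibria exist in Bayesian games that need not have strategic complementarities. Under complete information, \citet{ckk} obtain maximal and minimal perfect equilibria and their comparative statics.

Section~\ref{sec:model} sets up the game. Section~\ref{sec:results} states the theorem and the two propositions that imply it. Section~\ref{sec:interim} notes that the proof also covers interim complementarities, and Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~A.

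\section{The model}\label{sec:model}

We use the setting of \citet{hsx}. The set $I$ of players is finite. The action space of player $i$ is a nonempty compact metric space $(A_i,d_i)$, which is a lattice with jointly continuous operations $\vee$ and $\wedge$. Her type lies in a partially ordered measurable space $T_i$ with a reference probability $\lambda_i$. A residual state lies in a partially ordered measurable space $T_0$. Put $A=\prod_iA_i$, $T=T_0\times\prod_iT_i$, and $T_{-i}=T_0\times\prod_{j\ne i}T_j$. Action spaces carry their Borel $\sigma$-algebras, and all products carry the product structures. ``Almost every $t_i$'' means every $t_i$ outside a measurable $\lambda_i$-null set.

Player $i$'s beliefs are given by a transition probability $p_i$ from $T_i$ to $T_{-i}$. They are compatible with the reference probabilities: if $j\ne i$ and $\lambda_j(N_j)=0$, then
\begin{equation}\label{eq:compatible}
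p_i(\{t_j\in N_j\}\mid t_i)=0\quad\text{for almost every }t_i.
\end{equation}
For probabilities on a partially ordered measurable space, $\mu\st\nu$ means that $\int\phi\dd\mu\le\int\phi\dd\nu$ for all bounded measurable increasing $\phi$. A transition probability $\kappa$ is \emph{stochastically increasing} if $\kappa(\cdot\mid s)\st\kappa(\cdot\mid s')$ whenever $s\le s'$.

A behavioral strategy $r_i$ is a transition probability from $T_i$ to $A_i$. A pure strategy is a measurable map $\alpha_i:T_i\to A_i$, and $\delta_\alpha$ denotes the behavioral profile induced by a pure profile $\alpha$. We call $\alpha$ \emph{increasing} if $\alpha_i(t_i)\le\alpha_i(t_i')$ for all $i$ and all $t_i\le t_i'$. It is \emph{monotone} if it agrees almost everywhere with an increasing profile. Unless we say ``at every type,'' the comparisons $\alpha\le\beta$ and $r\st h$ between profiles are required for each player at almost every type. We say that $\alpha$ \emph{bounds} $r$ if
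\[
r_i(\{x\in A_i\mid x\le\alpha_i(t_i)\}\mid t_i)=1\quad\text{for each $i$ and almost every }t_i.
\]
This implies $r\st\delta_\alpha$. For $r=\delta_\beta$, it says that $\beta\le\alpha$.

The payoff $u_i:A\times T\to\R$ is bounded, jointly measurable, and continuous in the action profile. When the others follow a behavioral profile $r$, type $t_i$ expects
\[
V_i(a_i,t_i;r)=\int_{T_{-i}}\int_{A_{-i}}u_i(a_i,a_{-i},t_i,t_{-i})\bigotimes_{j\ne i}r_j(da_j\mid t_j)\,p_i(dt_{-i}\mid t_i)
\]
from action $a_i$. This does not depend on $r_i$. It is measurable in $t_i$, and it is continuous in $a_i$ by bounded convergence. Let $\BR_i(t_i;r)$ be the set of maximizers of $V_i(\cdot,t_i;r)$.

A real function $f$ on a lattice is supermodular if $f(a\vee b)+f(a\wedge b)\ge f(a)+f(b)$ for all $a,b$. A function $f(a,z)$ has increasing differences in $(a,z)$ if $f(a',z)-f(a,z)$ is increasing in $z$ whenever $a\le a'$. The game is \emph{monotone supermodular} if it satisfies the next two assumptions.

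\begin{assumption}\label{ass:main}
At each fixed $t$, each $u_i$ is supermodular in $a_i$ and has increasing differences in $(a_i,a_{-i})$.
\end{assumption}

\begin{assumption}\label{ass:types}
At each fixed $a_{-i}$, each $u_i$ has increasing differences in $(a_i,t)$. Each $p_i$ is stochastically increasing.
\end{assumption}

\section{Perfect equilibria under increasing perturbations}\label{sec:results}

\subsection{Increasing perturbations}

The two definitions below are those of \citet{hsx}.

\begin{definition}
An \emph{increasing perturbation}, or simply a perturbation, is a family $q=(\varepsilon_i,\mu_i)_{i\in I}$. Here $\varepsilon_i\in(0,1)$, and $\mu_i$ is a stochastically increasing transition probability from $T_i$ to $A_i$ that has full support at every type. The size of $q$ is $\|q\|=\max_i\varepsilon_i$.
\end{definition}

Perturbations of every size in $(0,1)$ exist. For instance, let $\mu_i$ be constant in type, with an atom at each point of a countable dense subset of $A_i$.

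In the perturbed game $G(q)$, the intended action of player $i$ is replaced with probability $\varepsilon_i$ by a draw from $\mu_i(\cdot\mid t_i)$, independently across players. An intended profile $r$ thus produces the realized profile $r^q$ given by
\[
r_i^q(\cdot\mid t_i)=\varepsilon_i\mu_i(\cdot\mid t_i)+(1-\varepsilon_i)r_i(\cdot\mid t_i).
\]
We abbreviate $(\delta_\alpha)^q$ to $\alpha^q$. Intending $a_i$ yields $(1-\varepsilon_i)V_i(a_i,t_i;r^q)$ plus a term that does not involve $a_i$. Hence $r$ belongs to the set $\EE(q)$ of Bayesian Nash equilibria of $G(q)$ exactly when
\begin{equation}\label{eq:equilibrium}
r_i\bigl(\BR_i(t_i;r^q)\mid t_i\bigr)=1\quad\text{for each $i$ and almost every }t_i.
\end{equation}

\begin{definition}\label{def:perfect}
The set $\PP$ of \emph{perfect equilibria under increasing perturbations} consists of the behavioral profiles $r$ with the following property. For some perturbations $q^n$ with $\|q^n\|\to0$ and some $r^n\in\EE(q^n)$, the realized distributions $(r^n)_i^{q^n}(\cdot\mid t_i)$ converge weakly to $r_i(\cdot\mid t_i)$ for each $i$ and almost every $t_i$.
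\end{definition}

\subsection{Extremal equilibria}

\begin{theorem}[\citealp{hsx}]\label{thm:main}
Let Assumptions~\ref{ass:main} and~\ref{ass:types} hold. There are increasing pure profiles $\alpha^-$ and $\alpha^+$ such that $\delta_{\alpha^-},\delta_{\alpha^+}\in\PP$ and
\[
\delta_{\alpha^-}\st r\st\delta_{\alpha^+}\quad\text{for every }r\in\PP.
\]
\end{theorem}

We derive the theorem from two propositions. For $n\ge2$, put
\begin{equation}\label{eq:Gamma}
\Gamma_n=\{\alpha\mid\alpha\text{ is increasing and }\delta_\alpha\in\EE(q)\text{ for some $q$ with }\|q\|\le1/n\}.
\end{equation}
The first proposition contains everything that we need to know about the game.

\begin{proposition}\label{prop:bound}
Let Assumptions~\ref{ass:main} and~\ref{ass:types} hold, and let $n\ge2$. For any perturbations $q^1,q^2$ of size at most $1/n$, some $\alpha\in\Gamma_n$ bounds every element of $\EE(q^1)\cup\EE(q^2)$.
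\end{proposition}

In particular, $\Gamma_n$ is nonempty and \emph{directed}: any two of its elements, and hence any finitely many, lie below a single element of $\Gamma_n$. The second proposition does not involve payoffs or beliefs. The joins and meets in it are taken at every type, and they exist by Lemma~\ref{lem:lattice}.

\begin{proposition}\label{prop:select}
Let $\Gamma_2\supseteq\Gamma_3\supseteq\cdots$ be any nonempty directed sets of pure profiles. One can choose $\alpha^n\in\Gamma_n$ so that every sequence $(\beta^n)$ with $\alpha^n\le\beta^n\in\Gamma_n$ for all $n$ converges almost everywhere to
\begin{equation}\label{eq:limsup}
\alpha^+=\bigwedge_{n\ge2}\ \bigvee_{m\ge n}\alpha^m.
\end{equation}
\end{proposition}

For the sets in~\eqref{eq:Gamma}, the profile $\alpha^+$ is the largest perfect equilibrium. It is increasing by its formula. It is perfect because we may take $\beta^n=\alpha^n$. It bounds any other perfect equilibrium because Proposition~\ref{prop:bound} lets us take $\beta^n$ above both $\alpha^n$ and the $n$th term of a sequence that supports the other equilibrium.

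\section{Interim complementarities}\label{sec:interim}

The proof draws on Assumptions~\ref{ass:main} and~\ref{ass:types} only to establish inequality~\eqref{eq:key} in the Appendix. That inequality also follows from the weaker conditions that \citet[Assumption~3]{hsx} place on interim payoffs.

\begin{assumption}\label{ass:interim}
For each player $i$ and each stochastically increasing behavioral profile $h$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each function $V_i(\cdot,t_i;h)$ is supermodular.
\item For a behavioral profile $g$, each function $V_i(\cdot,t_i;h)-V_i(\cdot,t_i;g)$ is increasing if $g\st h$ at every type, and is decreasing if $h\st g$ at every type.
\item The function $V_i(a_i,t_i;h)$ has increasing differences in $(a_i,t_i)$.
\end{enumerate}
\end{assumption}

We thus recover their extension of the theorem, which is part of their Proposition~5.

\begin{proposition}\label{prop:interim}
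Theorem~\ref{thm:main} remains true with Assumption~\ref{ass:interim} in place of Assumptions~\ref{ass:main} and~\ref{ass:types}.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The existence of extremal perfect monotone equilibria comes down to two facts. Equilibria of slightly perturbed games have common monotone upper bounds of the same kind, and monotone sequences of actions converge. Given these facts, a sequence of nearly maximal equilibria converges by itself, and its limit is the largest perfect equilibrium. We have not revisited the results of \citet{hsx} on their broader notion of perfection, whose proofs use different constructions.

\clearpage
\appendix
\section*{Appendix A}
\addcontentsline{toc}{section}{Appendix A}
\setcounter{section}{1}

Section~\ref{app:lemmas} proves one lemma on compact lattices and one on best responses. Section~\ref{app:proofs} proves the results stated in the text. We freely use two properties of the stochastic order. It is preserved by mixtures with common weights. It is also preserved by finite products, as one sees from Fubini's theorem by changing one factor at a time.

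\subsection{Technical preparations}\label{app:lemmas}

On a compact metric lattice $(C,d)$, define
\begin{equation}\label{eq:e}
e(x,y)=d(x\vee y,y).
\end{equation}
This function is bounded and uniformly continuous, and it vanishes exactly when $x\le y$. In particular, weak inequalities in $C$ pass to limits. The facts in the first lemma are known. We prove them to keep the argument self-contained.

\begin{lemma}\label{lem:lattice}
Let $C$ be a nonempty compact metric lattice, and let $S$ be a measurable space.
\begin{enumerate}[label=(\alph*)]
\item An increasing sequence in $C$ converges to its join, and a decreasing sequence converges to its meet. The pointwise join and meet of a sequence of measurable maps from $S$ to $C$ exist and are measurable.
\item Let $v:C\times S\to\R$ be continuous in its first argument and measurable in its second. If each set $B(s)=\argmax_xv(x,s)$ is closed under $\vee$, then $B(s)$ has a largest element $b(s)$, and $b$ is measurable.
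\end{enumerate}
\end{lemma}

\begin{proof}
(a) A cluster point of an increasing sequence lies above every term and below every upper bound, so it is the join. By compactness, the sequence converges to this unique cluster point. A countable join of measurable maps is therefore the pointwise limit of the finite joins, and so is measurable. Meets are symmetric.

(b) Take a dense sequence in the nonempty compact set $B(s)$. Its finite joins increase to a point $b(s)\in B(s)$. This point lies above a dense subset of $B(s)$, and hence above all of $B(s)$.

For a nonempty closed $F\subseteq C$, the set $\{s\mid B(s)\cap F\ne\varnothing\}$ is measurable. Indeed, it is the set where $\max_Fv(\cdot,s)=\max_Cv(\cdot,s)$, and each maximum is a supremum over a countable dense set. This observation uses only the continuity and measurability of $v$.

Now put $w(y,s)=\max_{x\in B(s)}e(x,y)$. It is continuous in $y$. It is measurable in $s$, because $w(y,s)\ge c$ exactly when $B(s)$ meets the closed set $\{x\mid e(x,y)\ge c\}$. Also, $w(\cdot,s)$ is nonnegative and vanishes exactly at the upper bounds of $B(s)$. So $b(s)$ is the only maximizer of $v(\cdot,s)-w(\cdot,s)$. The observation, applied to $v-w$, shows that $\{s\mid b(s)\in F\}$ is measurable for every closed $F$.
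\end{proof}

Taking $v=0$ shows that each $A_i$ has a largest element $\overline a_i$. The second lemma obtains all the properties of best responses that we need from a single inequality.

\begin{lemma}\label{lem:br}
Let Assumptions~\ref{ass:main} and~\ref{ass:types} hold, and let $h$ be a stochastically increasing behavioral profile. Fix a player $i$.
\begin{enumerate}[label=(\alph*)]
\item Each set $\BR_i(t_i;h)$ has a largest element $\overline{\BR}_i(t_i;h)$, which is measurable and increasing in $t_i$.
\item If $g\st h$ at every type, then at every $t_i$ all elements of $\BR_i(t_i;g)$ lie below $\overline{\BR}_i(t_i;h)$. If $g\st h$ almost everywhere, the same is true at almost every $t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\st h$ at every type, let $t_i\le t_i'$, and let $a,b\in A_i$. We claim that
\begin{equation}\label{eq:key}
\begin{aligned}
V_i(a,t_i;g)-V_i(a\wedge b,t_i;g)
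&\le V_i(a,t_i';h)-V_i(a\wedge b,t_i';h)\\
&\le V_i(a\vee b,t_i';h)-V_i(b,t_i';h).
\end{aligned}
\end{equation}
The second inequality is the supermodularity of $u_i$, integrated. For the first, note that $u_i(a,a_{-i},t)-u_i(a\wedge b,a_{-i},t)$ is increasing in $a_{-i}$ and in $t$. Let $\Delta_g(t)$ and $\Delta_h(t)$ be its integrals against $\bigotimes_{j\ne i}g_j(\cdot\mid t_j)$ and $\bigotimes_{j\ne i}h_j(\cdot\mid t_j)$. Then $\Delta_g\le\Delta_h$, and $\Delta_h$ is bounded, measurable, and increasing on $T$. Since $p_i$ is stochastically increasing,
\[
\int\Delta_g(t_i,\cdot)\dd p_i(\cdot\mid t_i)
\le\int\Delta_h(t_i',\cdot)\dd p_i(\cdot\mid t_i)
\le\int\Delta_h(t_i',\cdot)\dd p_i(\cdot\mid t_i'),
\]
which is the first inequality.

If $a\in\BR_i(t_i;g)$, the left side of~\eqref{eq:key} is nonnegative. Hence
\[
a\in\BR_i(t_i;g)\ \text{ and }\ b\in\BR_i(t_i';h)\quad\Longrightarrow\quad a\vee b\in\BR_i(t_i';h).
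\]
With $g=h$ and $t_i=t_i'$, this shows that $\BR_i(t_i;h)$ is closed under $\vee$. Lemma~\ref{lem:lattice}(b) then gives the measurable largest element. With $b=\overline{\BR}_i(t_i';h)$, the implication yields $a\le\overline{\BR}_i(t_i';h)$. The case $g=h$ completes~(a), and the case $t_i=t_i'$ is the first assertion of~(b).

For the last assertion, replace each $g_j$ by $h_j$ on a null set outside which the dominance holds. By~\eqref{eq:compatible}, the function $V_i(\cdot,t_i;g)$ is unchanged at almost every $t_i$.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:results} and~\ref{sec:interim}}\label{app:proofs}

\subsubsection{A common upper bound}

The proof has two steps. Step~1 forms the dominating perturbation of \citet[Proposition~1]{hsx}. Step~2 iterates best responses in the resulting game.

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Write $q^k=(\varepsilon_i^k,\mu_i^k)_{i\in I}$ for $k=1,2$. Put $\varepsilon=1/n$ and $\eta_i=\min\{\varepsilon_i^1,\varepsilon_i^2\}\in(0,\varepsilon]$.

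\step{1} Let $\nu_i(\cdot\mid t_i)$ be the image of $\mu_i^1(\cdot\mid t_i)\otimes\mu_i^2(\cdot\mid t_i)$ under the join map. Since the join is increasing, the transition probability $\nu_i$ is stochastically increasing. Since $x\vee y$ lies above $x$ and $y$, it dominates $\mu_i^1$ and $\mu_i^2$ at every type. It has full support, because the join is continuous and onto and the product measure has full support. Define $\mu_i$ by
\[
\varepsilon\mu_i=\eta_i\nu_i+(\varepsilon-\eta_i)\delta_{\overline a_i}.
\]
Then $q=(\varepsilon,\mu_i)_{i\in I}$ is a perturbation of size $1/n$. If a pure profile $s$ bounds $r$, then for $k=1,2$, at almost every type,
\begin{equation}\label{eq:dominate}
\begin{aligned}
r_i^{q^k}
&=\eta_i\mu_i^k+(1-\varepsilon)r_i+\bigl[(\varepsilon_i^k-\eta_i)\mu_i^k+(\varepsilon-\varepsilon_i^k)r_i\bigr]\\
&\st\eta_i\nu_i+(1-\varepsilon)\delta_{s_i}+(\varepsilon-\eta_i)\delta_{\overline a_i}=s_i^q.
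\end{aligned}
\end{equation}
Here the three terms are compared one by one. The bracket is a nonnegative measure of mass $\varepsilon-\eta_i$.

\step{2} Put $s_i^0\equiv\overline a_i$ and $s_i^{m+1}(t_i)=\overline{\BR}_i(t_i;(s^m)^q)$. If $s^m$ is increasing, then $(s^m)^q$ is stochastically increasing. By Lemma~\ref{lem:br}(a) and induction, every $s^m$ is a well defined increasing pure profile. By Lemma~\ref{lem:br}(b) and induction, $s^{m+1}\le s^m$ at every type. Thus $s^m$ converges at every type to the increasing pure profile $\alpha=\bigwedge_ms^m$.

For every $i$, $t_i$, and $a\in A_i$, we have
\[
V_i(s_i^{m+1}(t_i),t_i;(s^m)^q)\ge V_i(a,t_i;(s^m)^q).
\]
Each side is an average of $u_i$ over $t_{-i}$, the set of opponents who tremble, and their draws. The distribution of these variables does not depend on $m$, and for each realization the action profile converges as $m\to\infty$. Continuity of $u_i$ and bounded convergence give $\alpha_i(t_i)\in\BR_i(t_i;\alpha^q)$. Hence $\alpha\in\Gamma_n$.

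Finally, let $r\in\EE(q^k)$. The profile $s^0$ bounds $r$. If $s^m$ bounds $r$, then $r^{q^k}\st(s^m)^q$ by~\eqref{eq:dominate}. Lemma~\ref{lem:br}(b) and~\eqref{eq:equilibrium} then show that $s^{m+1}$ bounds $r$. So every $s^m$ bounds $r$, and therefore their countable meet $\alpha$ does as well.
\end{proof}

\subsubsection{Nearly maximal profiles}

The proof again has two steps. Step~1 chooses the profiles $\alpha^n$. Step~2 compares each of them with the join of the tail that it begins.

\begin{proof}[Proof of Proposition~\ref{prop:select}]
For pure profiles, let $D(\alpha,\beta)=\sum_i\int d_i(\alpha_i,\beta_i)\dd\lambda_i$.

\step{1} For each $n$, there is $\alpha^n\in\Gamma_n$ such that every pure profile $\gamma$ satisfies
\begin{equation}\label{eq:maximal}
\alpha^n\le\gamma\le\beta\ \text{ for some }\beta\in\Gamma_n\quad\Longrightarrow\quad D(\alpha^n,\gamma)\le2^{-n}.
\end{equation}
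Otherwise, starting from any $b^1\in\Gamma_n$, we could build a chain of pure profiles $b^1\le c^1\le b^2\le c^2\le\cdots$ with $b^k\in\Gamma_n$ and $D(b^k,c^k)>2^{-n}$ for all $k$. By Lemma~\ref{lem:lattice}(a), this chain converges almost everywhere. Bounded convergence would then give $D(b^k,c^k)\to0$, a contradiction.

\step{2} Put $\gamma^n=\bigvee_{m\ge n}\alpha^m$. At every type, $\gamma^n$ decreases to the profile $\alpha^+$ in~\eqref{eq:limsup}. For $k\ge n$, the profiles $\alpha^n,\ldots,\alpha^k$ all belong to the directed set $\Gamma_n$, so~\eqref{eq:maximal} applies to $\gamma=\alpha^n\vee\cdots\vee\alpha^k$. Letting $k\to\infty$ gives $D(\alpha^n,\gamma^n)\le2^{-n}$.

If $\alpha^n\le\beta^n\in\Gamma_n$, then~\eqref{eq:maximal} also gives $D(\alpha^n,\beta^n)\le2^{-n}$. Hence $\sum_nD(\beta^n,\gamma^n)<\infty$, and so $d_i(\beta_i^n,\gamma_i^n)\to0$ almost everywhere for each $i$. Thus $\beta^n\to\alpha^+$ almost everywhere.
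\end{proof}

\subsubsection{Existence of extremal equilibria}

Step~1 shows that $\alpha^+$ is perfect, Step~2 shows that it is the largest perfect equilibrium, and Step~3 reverses the orders.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\Gamma_n$ in~\eqref{eq:Gamma} are nested. By Proposition~\ref{prop:bound}, they are nonempty and directed. Take $\alpha^n$ and $\alpha^+$ from Proposition~\ref{prop:select}, and choose $q^n$ with $\|q^n\|\le1/n$ and $\delta_{\alpha^n}\in\EE(q^n)$.

\step{1} Joins and meets of increasing profiles are increasing, so $\alpha^+$ is increasing. Proposition~\ref{prop:select} with $\beta^n=\alpha^n$ gives $\alpha^n\to\alpha^+$ almost everywhere. Since $\|q^n\|\to0$, the realized profiles $(\alpha^n)^{q^n}$ converge weakly to $\delta_{\alpha^+}$ at almost every type. Hence $\delta_{\alpha^+}\in\PP$.

\step{2} Let $r\in\PP$ be supported by equilibria $r^n\in\EE(\widehat q^{\,n})$, with realized profiles $g^n=(r^n)^{\widehat q^{\,n}}$. After passing to a subsequence and relabeling, we may assume that $\|\widehat q^{\,n}\|\le1/n$. Proposition~\ref{prop:bound}, applied to $q^n$ and $\widehat q^{\,n}$, gives $\beta^n\in\Gamma_n$ that bounds both $\delta_{\alpha^n}$ and $r^n$. By Proposition~\ref{prop:select}, $\beta^n\to\alpha^+$ almost everywhere.

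Fix $i$, and let $e$ be the function in~\eqref{eq:e} for the lattice $A_i$. At almost every $t_i$, each $g_i^n(\cdot\mid t_i)$ puts mass at least $1-1/n$ on actions below $\beta_i^n(t_i)$. Also, $e(\cdot,\beta_i^n(t_i))$ converges uniformly to the continuous function $e(\cdot,\alpha_i^+(t_i))$, and $g_i^n(\cdot\mid t_i)$ converges weakly to $r_i(\cdot\mid t_i)$. Therefore
\[
\int e(x,\alpha_i^+(t_i))\,r_i(dx\mid t_i)=\lim_{n\to\infty}\int e(x,\beta_i^n(t_i))\,g_i^n(dx\mid t_i)=0.
\]
So $\alpha^+$ bounds $r$, and $r\st\delta_{\alpha^+}$.

\step{3} Reverse the orders on all action spaces, all type spaces, and $T_0$. This reverses $\st$. It leaves unchanged the two assumptions, the class of perturbations, the class of increasing profiles, and the set $\PP$. Applying the argument above to the reversed game gives $\alpha^-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interim}]
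The first inequality in~\eqref{eq:key} follows from parts~(ii) and~(iii) of Assumption~\ref{ass:interim}, and the second follows from part~(i). Assumption~\ref{ass:interim} is also unchanged when all orders are reversed. The preceding proofs use Assumptions~\ref{ass:main} and~\ref{ass:types} in no other way.
\end{proof}

\begin{remark}
Two supplements recorded by \citet{hsx} can be read off from the proof. First, the perturbation $q$ in the proof of Proposition~\ref{prop:bound} is independent of type whenever $q^1$ and $q^2$ are. The theorem therefore also holds when only type-independent trembles are admitted. Second, the last induction in that proof applies equally to $r\in\EE(q)$, so the profile constructed there is the largest equilibrium of $G(q)$. The profiles $\beta^n$ above thus exhibit $\alpha^+$ as a limit of largest equilibria of perturbed games.
\end{remark}

\end{document}
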